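\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Cyclic summands in the homotopy of suspensions]
{Idempotents, the image of $J$, and cyclic summands in the homotopy of hyperbolic suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is conjectured that for every prime power $p^r$, the number of $\Z/p^r$-summands in the
homotopy groups of a rationally hyperbolic finite complex grows exponentially. We prove this,
for all but finitely many prime powers, for every rationally hyperbolic double suspension of a
connected finite complex. No prime is excluded, and the homology may have arbitrary torsion.
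The same holds for single suspensions with torsion-free homology and for certain connected sums.
The proof uses modular representations of symmetric groups to find retracts whose rational
homology lies in a bounded range of degrees, and then computes exact exponents in their
$K(1)$-local homotopy.
\end{abstract}

\maketitle

\section{Introduction}

A simply connected finite complex $X$ is \emph{rationally hyperbolic} if
$\pi_*(X)\otimes\Q$ is infinite dimensional. For a suspension this means that
$\dim\widetilde H_*(X;\Q)\geq 2$. Moore conjectured that these are exactly the complexes whose
homotopy groups contain $p$-torsion of unbounded order. Selick~\cite{Selick} found such torsion
for hyperbolic suspensions with torsion-free homology, while rationally trivial
counterexamples to the opposite implication have recently been given in~\cite{HLWY,IKMS}.

A finer problem is to decide which cyclic groups occur, and how often. Let $t_N(X;p^r)$ be the
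number of $\Z/p^r$-summands in $\bigoplus_{i\leq N}\pi_i(X)$. Following Huang and
Wu~\cite{HW}, call $X$ \emph{$\Z/p^r$-hyperbolic} if
\[
\liminf_{N\to\infty}\frac{\log t_N(X;p^r)}{N}>0.
\]
The conjecture is that a rationally hyperbolic finite complex is $\Z/p^r$-hyperbolic for every
prime $p$ and every $r\geq1$ (see~\cite{HW,HT}).

Boyde~\cite{Boyde1} proved this for a wedge of two spheres, by combining the Hilton--Milnor
theorem with summands of the stable stems, chiefly from the image of $J$. It follows for any
hyperbolic suspension at all sufficiently large primes, and Huang and Theriault~\cite{HT}
treated further spaces at almost all primes. At the remaining primes the attaching maps matter,
and the known results are of two kinds. Boyde's $K$-theoretic criterion~\cite{Boyde1} gives
exponentially many $p$-torsion summands at odd primes, but does not determine their orders. The
results of~\cite{HW} on Moore spaces and the homological criterion of~\cite{Boyde2} do control
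the orders, but only produce orders bounded in terms of the torsion in the homology of $X$.

We obtain summands of every sufficiently large order, at every prime.

\begin{theorem}
\label{Tmain}
Let $p$ be any prime, and let $A$ be a connected finite complex with
$\dim\widetilde H_*(A;\Q)\geq2$. Suppose that either
\begin{enumerate}
\item[(i)] $A$ is the suspension of a connected finite complex; or
\item[(ii)] $H_*(A;\Z)$ has no $p$-torsion.
\end{enumerate}
Then there are constants $r_0$ and $\gamma>0$ such that
\[
\liminf_{N\to\infty}\frac{\log t_N(\Sigma A;p^r)}{N}\geq\gamma
\qquad\mbox{for every }r\geq r_0.
\]
\end{theorem}

\begin{theorem}
\label{Tall}
Let $X$ be rationally hyperbolic, and either the double suspension of a connected finite complex,
or the suspension of a connected finite complex with torsion-free homology. Then $X$ is
$\Z/p^r$-hyperbolic for all but finitely many prime powers $p^r$.
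\end{theorem}

\begin{remark}
These theorems fall short of the full conjecture. They leave open the values $r<r_0$ at finitely
many primes, and they do not cover arbitrary finite complexes. Hypotheses (i) and (ii) supply the
suspension coordinates needed in Proposition~\ref{Preal}.
\end{remark}

The argument starts from Wu's splitting of Lie powers off $\Omega\Sigma A$~\cite{Wu}. For
certain $A$ of low rank, Beben and Wu~\cite{BW} and Chen and Wu~\cite{CW} found suspensions of
$A$ inside these Lie powers by antisymmetrizing blocks of smash factors. The nearly rectangular
partitions in Section~\ref{Sprelim} play the role of those blocks. The difference is that we
match them only to the \emph{rational} homology of $A$. The resulting retracts may have more and
more torsion cells, spread over a growing range of dimensions, so they need not be suspensions
of a fixed complex. However, their rational homology occupies a bounded range, and the torsion in
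their $K$-theory has bounded exponent. In Section~\ref{Sexp} we show that these two bounds force
every large power of $p$ to occur as the exact exponent of a $K(1)$-local homotopy group. In
Section~\ref{Sreal} the corresponding summands are lifted to unstable homotopy, in degrees
linear in the dimension of the retract.

The conclusion passes along retractions of loop spaces, which gives the following application.

\begin{theorem}
\label{Tsum}
Let $M$ be a closed simply connected $n$-manifold that is not a rational homology sphere, and
suppose that $M$ minus a point has the homotopy type of a suspension. Then for
$2\leq a\leq n-2$, the connected sum $(S^a\times S^{n-a})\#M$ is $\Z/p^r$-hyperbolic for all but
finitely many prime powers $p^r$.
\end{theorem}

\section{Preliminary}
\label{Sprelim}

Fix a prime $p$, and write $R=\Z_{(p)}$. Both $\Q$ and $\F_p$ are splitting fields for the
symmetric group $S_k$. In particular $R[S_k]$ is semiperfect~\cite[\S30]{CR}. Thus every
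idempotent in $R[S_k]$ is a sum of orthogonal primitive idempotents, and each primitive
idempotent $e$ \emph{belongs} to a unique simple $\F_p[S_k]$-module $D$, namely the one with
$eD\neq0$. Every $D$ arises in this way. For an $R[S_k]$-lattice $M$, the rank of $eM$ is the
multiplicity of $D$ as a composition factor of $M/pM$.

For a partition $\alpha$ of $k$, let $M^\alpha$ be the Young permutation module over $\F_p$. If
$\alpha$ is $p$-regular (no nonzero part occurs $p$ or more times), let $D^\alpha$ be the
corresponding simple module. Write $\trianglerighteq$ for the dominance order. We use two
results of James.
\begin{enumerate}
\item[(J1)] Every composition factor $D^\lambda$ of $M^\alpha$ satisfies
$\lambda\trianglerighteq\alpha$. If $\alpha$ is $p$-regular, then $D^\alpha$ occurs exactly
once~\cite[Theorem 12.1]{James}.
\item[(J2)] The sign module of $S_s$ over $\F_p$ is $D^\alpha$, where $\alpha$ divides $s$ into
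$p-1$ parts that are as equal as possible. This is the regularization theorem~\cite{James2}
for the partition $(1^s)$.
\end{enumerate}

Let $V$ be a graded rational vector space with a homogeneous basis $v_1,\ldots,v_m$ in
nonnegative degrees, and let $S_k$ permute the factors of $V^{\otimes k}$ with the Koszul signs.
For a sequence $\mu=(\mu_1,\ldots,\mu_m)$ of nonnegative integers with sum $k$, let $W_\mu$ be
the $R$-span of the tensors of basis elements in which $v_i$ occurs $\mu_i$ times. Then
$V^{\otimes k}=\bigoplus_\mu W_\mu\otimes\Q$. The lattice $W_\mu$ is induced from a rank one
module over $S_{\mu_1}\times\cdots\times S_{\mu_m}$, on which the $i^{th}$ factor acts trivially
if $|v_i|$ is even, and by the sign if $|v_i|$ is odd.

Put $h_i=1$ if $|v_i|$ is even, $h_i=p-1$ if $|v_i|$ is odd, and $\ell=h_1+\cdots+h_m$. Let
$\alpha_i$ divide $\mu_i$ into $h_i$ parts that are as equal as possible, zeros being allowed.
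Let $\alpha(\mu)=\alpha_1\cup\cdots\cup\alpha_m$ be the partition formed by all $\ell$ of these
parts.

\begin{lemma}
\label{Lfactors}
Every composition factor $D^\lambda$ of $W_\mu/pW_\mu$ satisfies
$\lambda\trianglerighteq\alpha(\mu)$. If $\alpha(\mu)$ is $p$-regular, then $D^{\alpha(\mu)}$
is a composition factor.
\end{lemma}

\begin{proof}
By (J2), $W_\mu/pW_\mu$ is induced from $D^{\alpha_1}\boxtimes\cdots\boxtimes D^{\alpha_m}$.
Inverting the unitriangular relations (J1) in the Grothendieck group expresses $[D^{\alpha_i}]$
as $[M^{\alpha_i}]$ plus an integer combination of classes $[M^\gamma]$ with $\gamma$ strictly
dominating $\alpha_i$. Hence $[W_\mu/pW_\mu]$ is $[M^{\alpha(\mu)}]$ plus an integer combination
of classes $[M^{\gamma_1\cup\cdots\cup\gamma_m}]$, where $\gamma_i\trianglerighteq\alpha_i$ for
all $i$ and $\gamma_i\neq\alpha_i$ for some $i$. Conjugation of partitions reverses dominance and
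turns unions into sums, so each such union strictly dominates $\alpha(\mu)$. Both assertions now
follow from (J1).
\end{proof}

The \emph{width} of a nonzero finite dimensional graded vector space is the difference between
the highest and the lowest degree in which it is nonzero.

\begin{theorem}
\label{Tnarrow}
Suppose $V\neq0$. There is an integer $w\geq1$ such that for every $k\geq1$, some idempotent
$e\in R[S_k]$ has $eV^{\otimes k}$ nonzero and of width at most $w$. If $\dim V\geq2$ and $k$ is
sufficiently large, there are four simple modules such that every primitive idempotent belonging
to one of them has this property.
\end{theorem}

\begin{proof}
Let $\delta\geq1$ bound the degrees of the $v_i$, and put $w=\ell(m+4)\delta$. If $m=1$ or
$k<\ell(m+4)$, take $e=1$. Otherwise choose $s\in\{0,1,2,3\}$, and set
\[
N=\lfloor k/\ell\rfloor-m-s,\qquad
\mu_i=h_i(N+i)\quad(i<m),\qquad
\mu_m=k-\sum_{i<m}\mu_i.
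\]
Then $N\geq1$. Since $k\geq\ell(N+m)$, we have $\mu_m\geq h_m(N+m)$. So different $\alpha_i$
have no part in common, and $\lambda=\alpha(\mu)$ is $p$-regular. It has $\ell$ parts, the
smallest being $N+1$. In particular the four choices of $s$ give four different partitions.

Let $e$ be a primitive idempotent belonging to $D^\lambda$. By Lemma~\ref{Lfactors},
$eW_\mu\neq0$. Suppose $eW_\nu\neq0$ for some $\nu$. The same lemma gives
$\lambda\trianglerighteq\alpha(\nu)$. Comparing the sums of the first $\ell-1$ parts shows that
the $\ell^{th}$ part of $\alpha(\nu)$ is at least $N+1$. Therefore $\nu_i\geq h_iN$ for every
$i$, while
\[
\sum_i(\nu_i-h_iN)=k-\ell N<\ell(m+4).
\]
So the degree $\sum\nu_i|v_i|$ of $W_\nu$ lies between $N\sum h_i|v_i|$ and
$N\sum h_i|v_i|+w$.
\end{proof}

Let $\beta_k\in\Z[S_k]$ be the Dynkin--Specht--Wever element, which acts on tensors as the
iterated commutator. When $p\nmid k$, the element $\varepsilon_k=\beta_k/k$ is an idempotent of
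$R[S_k]$. If $k$ is prime, the character of $\Q[S_k]\varepsilon_k$ has value $(k-1)!$ at the
identity, $-1$ at the $k$-cycles, and $0$ elsewhere~\cite[Chapter 8]{Reutenauer}.

\begin{lemma}
\label{Llie}
Suppose $\dim V\geq2$, and let $w$ be as in Theorem~\ref{Tnarrow}. For every sufficiently large
prime $k$ there is a decomposition $\varepsilon_k=e_1+e_2+e_3$ into orthogonal idempotents, such
that $e_1V^{\otimes k}$ and $e_2V^{\otimes k}$ are nonzero and of width at most $w$.
\end{lemma}

\begin{proof}
Take $k>\max(p,3)$. Let $D$ be a simple module with Brauer character $\chi$, and let $\sigma$ be
a $k$-cycle. Pairing $\chi$ with the character above gives
\[
\dim\varepsilon_kD=(\chi(1)-\chi(\sigma))/k.
\]
If this is zero, then $\sigma$ acts trivially on $D$, since its order is prime to $p$. Then the
alternating group acts trivially, and $D$ is the trivial module or the sign module. Hence at
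least two of the four modules in Theorem~\ref{Tnarrow} have $\varepsilon_kD\neq0$. A
decomposition of $\varepsilon_k$ into orthogonal primitive idempotents contains one belonging to
each of these two modules. Call them $e_1$ and $e_2$.
\end{proof}

\section{Calculating exponents in $K(1)$-local homotopy}
\label{Sexp}

Let $L$ denote $K(1)$-localization, and let $KO$ denote $p$-completed real $K$-theory. Let $g=3$
if $p=2$, and otherwise let $g$ be a positive integer generating $(\Z/p^2)^\times$. For a finite
$p$-local spectrum $Y$ we have $LY\simeq Y\wedge LS^0$, and there is a natural fibre
sequence~\cite[\S4]{Bousfield}
\begin{equation}
\label{Efibre}
LY\longrightarrow KO\wedge Y\xrightarrow{\ \psi-1\ }KO\wedge Y,
\end{equation}
where $\psi$ is the Adams operation $\psi^g$. It acts on $\pi_{4i}KO$ as multiplication by
$g^{2i}$. We write $\nu_p$ for the $p$-adic valuation.

\begin{theorem}
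\label{Texp}
Given integers $w,d\geq1$, there is an integer $r_0\geq2$ with the following property. Let $Y$ be
a finite $p$-local spectrum such that
\begin{enumerate}
\item[(a)] $H_*(Y;\Q)$ is nonzero and has width at most $w$;
\item[(b)] $p^d$ annihilates the torsion subgroup of $KO_*(Y)$.
\end{enumerate}
Then for each $r\geq r_0$ there is a residue class modulo $\Delta_r=8(p-1)p^{r+d}$ such that
$\pi_t(LY)$ has a $\Z/p^r$-summand for every $t$ in that class.
\end{theorem}

The point is that $r_0$ does not depend on $Y$. We fix some notation for the proof. Put
\[
f(x)=\prod_{0<|i|\leq w}(x-g^{2i}),\qquad b=\nu_p(f(1)),\qquad c=3d+b.
\]
Choose $q$ with $H_q(Y;\Q)\neq0$, and let
\[
P=KO_q(Y),\qquad P_0=\ker(\psi-1\colon P\to P),\qquad P_1=p^dP_0.
\]
These are finitely generated modules over the $p$-adic integers. By (b) and the choice of $q$,
the module $P_1$ is free and nonzero. Let $\rho\colon P\to KO_q(Y;\Z/p^c)$ be the reduction, and
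define
\[
S=\{x\in P_1\mid\rho(x)\in(\psi-1)KO_q(Y;\Z/p^c)\}.
\]
Then $p^cP_1\subseteq S\subseteq P_1$. Let $u$ be the largest integer with
$S\subseteq p^uP_1$, so that $0\leq u\leq c$.

Now let $N$ be a nonzero integer, put $\lambda=g^{4N}$ and $a=\nu_p(\lambda-1)$, and assume
\[
a\geq2c+4.
\]
Set $G=\pi_{q+8N-1}(LY)$ and $\phi=\lambda\psi-1$. By Bott periodicity, \eqref{Efibre} gives an
exact sequence
\begin{equation}
\label{Eexact}
P\xrightarrow{\ \phi\ }P\xrightarrow{\ \partial\ }G\longrightarrow
KO_{q-1}(Y)\xrightarrow{\ \phi\ }KO_{q-1}(Y).
\end{equation}
By (a), $\psi$ is diagonalizable on $P\otimes\Q$ and on $KO_{q-1}(Y)\otimes\Q$, with eigenvalues
among the $g^{2i}$ for $|i|\leq w$. None of these equals $\lambda^{-1}$, because $\lambda\neq1$
and $\nu_p(1-g^{2i})\leq b<a$ for $0<|i|\leq w$. So $\phi$ is a rational isomorphism in both
degrees, and $G$ is finite.

\begin{lemma}
\label{Limage}
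We have $p^cG=\partial(S)$.
\end{lemma}

\begin{proof}
The kernel of $\phi$ on $KO_{q-1}(Y)$ is torsion, so $p^dG\subseteq\partial(P)$. The operator
$(\psi-1)f(\psi)$ vanishes on $P\otimes\Q$. Hence $p^df(\psi)P\subseteq P_0$, and
$p^{2d}f(\psi)P\subseteq P_1$. Since $\partial\phi=0$, we have
$\partial\circ f(\psi)=f(\lambda^{-1})\partial$, and $f(\lambda^{-1})$ has valuation $b$ because
it is congruent to $f(1)$ modulo $p^a$. Therefore
\[
p^cG\subseteq p^{2d+b}\partial(P)\subseteq\partial(P_1).
\]

It remains to show that an element $x\in P_1$ has $\partial x\in p^cG$ if and only if $x\in S$.
The subgroup $p^cG$ is the kernel of the reduction $G\to\pi_{q+8N-1}(LY;\Z/p^c)$. Comparing
\eqref{Eexact} with the same sequence with $\Z/p^c$ coefficients, we see that
$\partial x\in p^cG$ if and only if $\rho(x)$ lies in the image of $\phi$ on
$KO_q(Y;\Z/p^c)$. This group is annihilated by $p^{2c}$, and $\lambda\equiv1$ modulo $p^{2c}$.
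So $\phi$ acts on it as $\psi-1$, as required.
\end{proof}

\begin{lemma}
\label{Lkernel}
The kernel of $\partial$ on $P_1$ is $p^{a-d}P_1$.
\end{lemma}

\begin{proof}
We must show that $P_1\cap\phi(P)=p^aP_0$. On $P_0$ the map $\phi$ is multiplication by
$\lambda-1$, which gives one inclusion. Conversely, suppose $z\in P$ and $\phi z\in P_1$. Then
$\phi(\psi-1)z=(\psi-1)\phi z=0$, so $(\psi-1)z$ is torsion. Hence $p^dz\in P_0$, and since
$a\geq2d$ we get $(\lambda-1)z\in P_1$. It follows that
\[
\lambda(\psi-1)z=\phi z-(\lambda-1)z
\]
is a torsion element of the free module $P_1$, and so it is zero. Thus $z\in P_0$ and
$\phi z=(\lambda-1)z\in p^aP_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Texp}]
Since $a-d>c$, Lemmas~\ref{Limage} and~\ref{Lkernel} give
\[
p^cG\cong S/p^{a-d}P_1.
\]
This group has exponent $p^{a-d-u}>1$. So the finite $p$-group $G$ has exponent exactly
$p^{a+c-d-u}$, and therefore has a cyclic summand of that order. The integer $u$ depends on $Y$
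and $q$, but not on $N$.

Put $r_0=3c+4$. Given $r\geq r_0$, let $a=r-c+d+u$, so that $2c+4\leq a\leq r+d$. Take
$N_0=(p-1)p^{a-1}$ if $p$ is odd, and $N_0=2^{a-4}$ if $p=2$. Then $\nu_p(g^{4N}-1)=a$ whenever
$N\equiv N_0$ modulo $(p-1)p^{r+d}$. Hence $\pi_t(LY)$ has a $\Z/p^r$-summand whenever
$t\equiv q+8N_0-1$ modulo $\Delta_r$.
\end{proof}

\section{Geometrically realizing Theorems~\ref{Tnarrow} and~\ref{Texp}}
\label{Sreal}

Until the proof of Theorem~\ref{Tall}, spaces and cell structures are $p$-local. We write
$A^{(k)}$ for the $k$-fold smash power of $A$, and $LY$ for $L\Sigma^\infty Y$.

We first lift the summands of Theorem~\ref{Texp} to unstable homotopy. The input is the
splitting of the image of $J$ space off $Q_0S^0$, due to Sullivan and Tornehave, in the following
form (see~\cite[Chapters V and VIII]{May}).

\begin{theorem}
\label{TJ}
At every prime, the map $\Omega^\infty S^0_{(p)}\to\Omega^\infty LS^0$ has a homotopy section
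after passing to $2$-connected covers. Consequently, if $K$ is a $2$-connected complex, then
every map $\Sigma^\infty K\to LS^0$ lifts to the $p$-local sphere spectrum.\hfill$\square$
\end{theorem}

We combine this with the standard device of iterating an Adams map on a Moore space.

\begin{proposition}
\label{Preal}
Given $r\geq2$ and $\Delta\geq1$, there are integers $\kappa$ and $C$ with the following
property. Let $Y=\Sigma^\kappa Y'$, where $Y'$ is a connected finite complex of dimension at most
$D$. Suppose $\pi_t(LY)$ has a $\Z/p^r$-summand for all $t$ in some residue class modulo
$\Delta$. Then $\pi_i(\Sigma Y)$ has a $\Z/p^r$-summand for some $i\leq4D+C$.
\end{proposition}

\begin{proof}
Write $P^n=S^{n-1}\cup_{p^r}e^n$. The mod $p^r$ Moore spectrum has a self-map of some degree
$\omega>0$ that is a $K(1)$-equivalence~\cite{Adams,HS}. Choose $\kappa\geq3$ so that this map
desuspends to $P^{\kappa+\omega}\to P^\kappa$. Let $n$ be the least integer of the form
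$\kappa+m\omega$, $m\geq0$, such that $n\geq2D+\Delta+5$. Composing $m$ suspensions of the
self-map, followed by the pinch map, gives
\[
\theta\colon F=P^n\wedge Y'\longrightarrow P^\kappa\wedge Y'\longrightarrow S^\kappa\wedge Y'=Y.
\]
The first arrow is a $K(1)$-equivalence, and stably the second is the fibre of multiplication by
$p^r$. So the image of $\theta_*\colon\pi_t(LF)\to\pi_t(LY)$ consists of all elements
annihilated by $p^r$.

Choose $t=n+s$ in the given residue class, with $2D+3\leq s<2D+3+\Delta$. The cells of $F$ lie
in dimensions $n$ through $n+D$, and its reduced homology is finite. So the $t$-fold suspension
of its Spanier--Whitehead dual has cells in dimensions $s-D$ through $s$. Since $s-D\geq3$ and
$s\leq2(s-D)-3$, this spectrum is the suspension spectrum of a $2$-connected complex. By
Theorem~\ref{TJ} and duality, $\pi^s_t(F)\to\pi_t(LF)$ is onto. Also $t\leq2n-2$, so
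$\pi_t(F)\cong\pi_t^s(F)$ by the Freudenthal theorem. This group is annihilated by $p^r$,
because the identity of the mod $p^r$ Moore spectrum has order $p^r$ when $r\geq2$.

Let $y$ generate a $\Z/p^r$-summand of $\pi_t(LY)$. By the above, $y$ is the image of some
$x\in\pi_t(F)$. The suspension of $\theta_*x$ is annihilated by $p^r$, so it defines the first
homomorphism in
\[
\Z/p^r\longrightarrow\pi_{t+1}(\Sigma Y)\longrightarrow\pi_t(LY)\longrightarrow\Z/p^r.
\]
Here the second is stabilization followed by localization, and the third is the projection onto
the summand generated by $y$. The composite is the identity. Finally,
$t+1\leq4D+2\Delta+\kappa+\omega+8$.
\end{proof}

We turn to the idempotents. Let $A$ be a connected finite complex, put
$V=\widetilde H_*(A;\Q)$, and let $e=\sum c_\sigma\sigma\in R[S_k]$ be an idempotent. Adding the
maps $c_\sigma\wedge\sigma$ along the suspension coordinate gives a self-map of
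$\Sigma A^{(k)}$ that induces $e$ on homology. Let $T(e)$ be its mapping telescope. A homology
calculation shows that $\Sigma A^{(k)}\simeq T(e)\vee T(1-e)$, and that
$T(e+e')\simeq T(e)\vee T(e')$ for orthogonal idempotents $e$ and $e'$.

Suppose in addition that $A=\Sigma B$, with $B$ a connected finite complex. A permutation
$\sigma$ has degree $\sgn(\sigma)$ on $S^k$. So the self-map above is homotopic to the $k$-fold
suspension of the self-map $\sum c_\sigma\sgn(\sigma)\wedge\sigma$ of $\Sigma B^{(k)}$. The
telescope $T'$ of the latter is a wedge summand of the simply connected space
$\Sigma B^{(k)}$. Define
\[
eA^{(k)}=\Sigma^{k-1}T'.
\]
This is a wedge summand of $A^{(k)}$, and its suspension is $T(e)$. It has the homotopy type of
a finite complex of dimension at most $k\dim A$, with reduced rational homology
$eV^{\otimes k}$.

The following is due to Wu~\cite{Wu} when $A$ is a suspension. For general $A$
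see~\cite{SW} and~\cite[Section 3]{HW}.

\begin{theorem}
\label{TWu}
Let $A$ be a connected finite complex, and let $k>1$ be prime to $p$. Then
$\Omega T(\varepsilon_k)$ is a homotopy retract of $\Omega\Sigma A$.\hfill$\square$
\end{theorem}

\begin{proposition}
\label{Pwedge}
Let $A$ be as in Theorem~\ref{Tmain}. There are rationally nontrivial spaces $A_1$ and $A_2$,
each the suspension of a connected finite complex, such that $\Omega\Sigma(A_1\vee A_2)$ is a
homotopy retract of $\Omega\Sigma A$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{Llie} to $V=\widetilde H_*(A;\Q)$, with a large prime $k\geq w+4$. Then
$T(e_1)\vee T(e_2)$ is a retract of $T(\varepsilon_k)$, and each $T(e_i)$ is rationally
nontrivial. By Theorem~\ref{TWu}, it is enough to show that each $T(e_i)$ is the double
suspension of a connected finite complex.

In case (i) this holds because $T(e_i)$ is a $k$-fold suspension, as explained above. In case
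(ii) the homology of $T(e_i)$ is torsion-free. So $T(e_i)$ has a cell structure with cells in
dimensions $n_i$ through $n_i+w$, for some $n_i\geq k+1\geq w+5$. By the Freudenthal theorem it
desuspends twice.
\end{proof}

\begin{lemma}
\label{Ltorsion}
For any finite complex $Z$ there is an integer $d\geq1$ such that $p^d$ annihilates the torsion
in $KO_*(\Sigma^\infty Z^{(n)})$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Let $KU$ be $p$-completed complex $K$-theory, and choose $d$ so that $p^{d-1}$ annihilates the
torsion in $\pi_*(KU\wedge Z)$. As $\pi_*KU$ is a graded principal ideal domain, the $KU$-module
$KU\wedge Z$ is a finite wedge of suspensions of $KU$ and of $KU/p^i$ with $i\leq d-1$. Such
wedges are closed under smash product over $KU$. So $p^{d-1}$ annihilates the torsion in
$\pi_*(KU\wedge Z^{(n)})$. The lemma follows, since complexification followed by realification
is multiplication by $2$.
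\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Take $A_1$ and $A_2$ from Proposition~\ref{Pwedge}, and let $D$ bound their dimensions. Let
$w_1$ and $w_2$ be the integers that Theorem~\ref{Tnarrow} assigns to their reduced rational
homology, and let $d$ be given by Lemma~\ref{Ltorsion} for $Z=A_1\vee A_2$. Let $r_0$ be given
by Theorem~\ref{Texp} for $w=w_1+w_2$ and $d$. Fix $r\geq r_0$, and take $\kappa$ and $C$ from
Proposition~\ref{Preal} with $\Delta=\Delta_r$.

Let $i,j\geq1$, with $n=i+j\geq\kappa+2$. Choose idempotents $e\in R[S_i]$ and $e'\in R[S_j]$ as
in Theorem~\ref{Tnarrow}, for $A_1$ and $A_2$ respectively, and put
\[
Y_{i,j}=eA_1^{(i)}\wedge e'A_2^{(j)}.
\]
Its reduced rational homology is nonzero and has width at most $w$. It is a retract of
$A_1^{(i)}\wedge A_2^{(j)}$, and hence of $Z^{(n)}$. So its suspension spectrum satisfies both
hypotheses of Theorem~\ref{Texp}. Moreover, $Y_{i,j}$ is the $(n-2)$-fold suspension of a
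connected finite complex, and has dimension at most $Dn$. By Proposition~\ref{Preal}, the
homotopy of $\Sigma Y_{i,j}$ has a $\Z/p^r$-summand in some degree at most $4Dn+C$. The same is
then true of $\Sigma(A_1^{(i)}\wedge A_2^{(j)})$.

By the Hilton--Milnor theorem, $\pi_*(\Sigma(A_1\vee A_2))$ is a direct sum of groups
$\pi_*(\Sigma(A_1^{(i)}\wedge A_2^{(j)}))$, one for each basic product in which the two letters
occur $i$ and $j$ times. For $n\geq2$, every basic product of weight $n$ involves both letters,
and by Witt's formula there are at least $2^n/2n$ of them. Using Proposition~\ref{Pwedge}, we
obtain
\[
t_{4Dn+C}(\Sigma A;p^r)\geq\frac{2^n}{2n}\qquad\mbox{for all }n\geq\kappa+2.
\]
Since $t_N$ is nondecreasing in $N$, the theorem holds with $\gamma=(\log2)/4D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tall}]
As $X$ is a simply connected finite suspension, there is a rational equivalence to $X$ from a
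finite wedge of at least two simply connected spheres. Its cofibre has finite reduced homology,
so it is a $p$-local equivalence for all but finitely many $p$. At these primes $X$ is
$\Z/p^r$-hyperbolic for every $r\geq1$, since this is true of a wedge of two simply connected
spheres~\cite{Boyde1}. At each of the other primes, Theorem~\ref{Tmain} leaves out only finitely
many values of $r$.
\end{proof}

\section{An application to connected sums}

If $\Omega X$ is a homotopy retract of $\Omega X'$, then $t_N(X';p^r)\geq t_N(X;p^r)$. So
Theorem~\ref{Tall} also applies to spaces that are not suspensions, once a suitable loop space
decomposition is known. We use one due to Theriault~\cite{Theriault}. Let $M$ be as in
Theorem~\ref{Tsum}, let $M_0$ be $M$ minus a point, and let $U=S^a\times S^{n-a}$. The inclusion
$S^a\vee S^{n-a}\to U$ has a right homotopy inverse after looping, and Theriault's theorem on
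connected sums then gives
\begin{equation}
\label{Esum}
\Omega(U\#M)\simeq\Omega U\times\Omega\bigl((\Omega U)_+\wedge M_0\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Tsum}]
Write $M_0\simeq\Sigma B$. Then
\[
(\Omega U)_+\wedge M_0\simeq M_0\vee(\Sigma\Omega U\wedge B).
\]
By the James splitting, $\Sigma\Omega U$ is a wedge of spheres of unbounded dimensions. Hence
$(\Omega U)_+\wedge M_0$ has a retract $X=\Sigma^iM_0\vee\Sigma^jM_0$ with $i,j\geq2$. Now
$M_0$ has the homotopy type of a connected finite complex, and it is rationally nontrivial
because $M$ is not a rational homology sphere. So Theorem~\ref{Tall} applies to $X$. By
\eqref{Esum}, $\Omega X$ is a homotopy retract of $\Omega(U\#M)$.
\end{proof}

For example, suppose $M$ is $(m-1)$-connected of dimension $n\leq3m-1$, with $m\geq2$. Then
$M_0$ has a cell structure with cells in dimensions $m$ through $n-m\leq2m-1$, so it is a
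suspension. Theorem~\ref{Tsum} therefore applies to every such $M$ other than a rational
homology sphere, whatever the torsion in its homology.

\end{document}
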